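\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{A Short Proof of the Asymptotic Expansion of Optimal Logarithmic Energy in the Plane and on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\indic}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\'etermin and Sandier [Constr. Approx., 47:39--74, 2018], which expands the ground state energy of a weakly confined two-dimensional log-gas up to the term of order $n$ and expresses this term through the renormalized energy $W$ of Sandier and Serfaty. The upper and lower bounds come from a single construction: we multiply an electric field by a smooth cutoff and draw independent random points from the resulting charge. The screening construction, the mass displacement estimate, the ergodic theorem and the separation of minimizers are not needed. We deduce the expansion of the minimal logarithmic energy on the unit sphere, and the equivalence of the conjectures of Brauchart--Hardin--Saff and Sandier--Serfaty.
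\end{abstract}

\noindent\textbf{AMS Classification:} Primary 52A40, 82B05; Secondary 41A60, 31C20.\\
\textbf{Keywords:} Coulomb gas; Renormalized energy; Logarithmic energy; Weak confinement; Random sampling; Triangular lattice.

\section{Introduction}

The energy of $n$ unit charges $x_1,\dots,x_n\in\R^2$ with logarithmic repulsion, in an external potential $V$, is
$$
w_n(x_1,\dots,x_n):=-\sum_{i\neq j}\log|x_i-x_j|+n\sum_{i=1}^nV(x_i).
$$
At leading order its infimum is governed by the functional
$$
I_V(\mu):=\iint\Big(\frac{V(x)+V(y)}2-\log|x-y|\Big)\,d\mu(x)\,d\mu(y)
$$
on probability measures, a classical object of potential theory \cite{ST}. By a result of Hardy and Kuijlaars \cite{HK}, $I_V$ has a unique minimizer $\mu_V$ whenever $V$ is continuous and
\begin{equation}\label{growth}
\liminf_{|x|\to\infty}\big\{V(x)-\log(1+|x|^2)\big\}>-\infty .
\end{equation}
The support of $\mu_V$ may be unbounded.

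The next two terms were obtained for strongly confining potentials by Sandier and Serfaty \cite{SS15}, using the renormalized energy $W$ of \cite{SS12}. B\'etermin and Sandier \cite[Theorem 1.1]{BS} extended the expansion to the growth condition \eqref{growth}. Our purpose is to give a simple proof of their theorem.

\begin{thm}\label{main}
Let $V$ be admissible\footnote{See Definition \ref{adm}, which includes all the potentials of \cite{BS}. The energy $W$ and the class $\A_1$ are defined in Section \ref{RE}.} and write $\mu_V=m_V(x)\,dx$. Then, as $n\to\infty$,
$$
\inf_{(\R^2)^n}w_n=I_V(\mu_V)n^2-\frac n2\log n+\Big(\frac1\pi\min_{\A_1}W-\frac12\int_{\R^2}m_V\log m_V\Big)n+o(n).
$$
\end{thm}

The main application concerns the quantity in Smale's seventh problem,
$$
\mathcal E_{\log}(n):=\min_{y_1,\dots,y_n\in\Sp^2}\ -\sum_{i\ne j}\log\|y_i-y_j\| ,
$$
where $\Sp^2$ is the unit sphere of $\R^3$. Rakhmanov, Saff and Zhou \cite{RSZ} conjectured that its expansion has a term of order $n$. Brauchart, Hardin and Saff \cite{BHS} predicted the coefficient
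$$
C_{BHS}:=2\log2+\frac12\log\frac23+3\log\frac{\sqrt\pi}{\Gamma(1/3)}\approx-0.0556,
$$
and Sandier and Serfaty \cite{SS12} conjectured that the triangular lattice minimizes $W$. The following result, \cite[Theorem 1.5]{BS}, settles the first conjecture and shows that the other two are equivalent.

\begin{thm}\label{sphere}
As $n\to\infty$,
$$
\mathcal E_{\log}(n)=\Big(\frac12-\log2\Big)n^2-\frac n2\log n+C_{\log}\,n+o(n),
$$
where $C_{\log}=\frac1\pi\min_{\A_1}W+\frac12\log\pi+\log 2$. One has $C_{\log}\le C_{BHS}<0$, and $C_{\log}=C_{BHS}$ if and only if the triangular lattice of density one minimizes $W$ over $\A_1$.
\end{thm}

Computer-assisted proofs that this lattice is a minimizer were recently announced by OpenAI \cite{OAI} and by Muratov and Simon \cite{MS}. Both cite \cite{BS} to pass to the sphere, and neither is used here.

\medskip
In \cite{SS15,BS}, the lower bound rests on a mass displacement estimate and on an ergodic theorem for blown-up fields. The upper bound rests on \emph{screening}: a configuration is rebuilt, cell by cell, near the boundary of a large box so that its field can be glued to others. The later proofs for strong confinement \cite{RS,PS} replace mass displacement by a smearing of the charges, and those of \cite{AS,Ser} use sub- and superadditivity. All of them still go through screening.

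Our proof starts from the following observation. If the field $E$ of a system of smeared charges has energy $O(n)$, then multiplying it by a fixed smooth cutoff $\psi$ creates a spurious charge density $\nabla\psi\cdot E/2\pi$ of typical size $\sqrt n$. A fluid of density $\ep n$ absorbs this charge and stays positive. The fluid and the smeared charges are then turned into points by independent sampling, for which the expected energy is given by an exact formula. This is Proposition \ref{key}, and we apply it twice. Moving pieces of a field of $\A_1$ into the support of $\mu_V$ gives the upper bound. Moving pieces of the field of $n$ given points into a torus gives competitors for $W$, and hence the lower bound.

Several ingredients come from earlier work. The splitting formula is that of \cite{SS15}. Smearing goes back to Onsager \cite{On}, and Step 1 of Lemma \ref{trunc} is a weighted form of the monotonicity computation of Petrache and Serfaty \cite{PS}; see also \cite{RS}. Choosing one random point in each cell of an equal-mass partition is a classical device, see \cite{RSZ,KS}, and so is packing a domain with balls \cite{LN}. Closest in spirit are the trial states of Lewin, Lieb and Seiringer \cite{LLS}, adapted to the plane by Lauritsen \cite{La}, which complete a configuration by a fluid of independent particles in order to compare several definitions of the energy of uniform jellium. What seems to be new is the use of a fluid to absorb the cutoff error of an arbitrary field, which handles variable densities and the whole class $\A_1$ at once. We do not reprove the Gamma-convergence statement \cite[Theorem 6.1]{BS}, from which Theorem \ref{main} was first derived and which also describes the blow-up limits of minimizers.

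\medskip
Section \ref{RE} defines $W$ and compares it with the energy of smeared charges. Section \ref{SF} contains the splitting formula and its periodic counterpart. The construction is carried out in Section \ref{RC}. Theorem \ref{main} is proved in Section \ref{AE} and Theorem \ref{sphere} in Section \ref{LS}.

\section{Renormalized Energy and Smeared Charges}\label{RE}

We write $B(p,r)$ for the open disc of center $p$ and radius $r$, and $B_R=B(0,R)$. Fix a smooth $\theta:\R\to[0,1]$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$, and put $\chi_R(x)=\theta(R-|x|)$.

\begin{defi}[\cite{SS12,SS15}]
The class $\A_1$ consists of the vector fields $E$ on $\R^2$ with
$$
\dv E=2\pi\Big(\sum_{p\in\Lambda}\delta_p-1\Big),\qquad\curl E=0,
$$
for some set $\Lambda$ such that $\sup_{R>1}R^{-2}\#(\Lambda\cap B_R)<\infty$. For $E\in\A_1$ and $\chi\in C^1_c(\R^2)$, set
\begin{equation}\label{Wchi}
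W(E,\chi):=\lim_{\alpha\to0}\Big(\frac12\int_{\R^2\setminus\bigcup_{p}B(p,\alpha)}\chi|E|^2+\pi\log\alpha\sum_{p\in\Lambda}\chi(p)\Big).
\end{equation}
The \textbf{renormalized energy} of $E$ is $W(E):=\limsup_{R\to\infty}W(E,\chi_R)/|B_R|$.
\end{defi}

Near $p\in\Lambda$, the field $E$ is the sum of $(x-p)/|x-p|^2$ and a smooth field. So the limit \eqref{Wchi} exists, uniformly over functions $\chi$ bounded in $C^1$ and supported in a fixed disc.

\begin{remark}
By \cite[Theorem 1]{SS12}, $W$ does not depend on the choice of the cutoffs, and its infimum over $\A_1$ is finite and attained. These facts only serve to give Theorem \ref{main} its usual meaning. We work throughout with the cutoffs above and with
$$
e_*:=\frac1\pi\inf_{\A_1}W .
$$
\end{remark}

Let $\gamma_p^r$ be the uniform probability measure on the circle $\partial B(p,r)$, and let $f_r(x)=\max(\log(r/|x|),0)$. Newton's theorem reads
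\begin{equation}\label{newton}
-\int\log|x-y|\,d\gamma_p^r(y)=-\log|x-p|-f_r(x-p),
\end{equation}
and we have $\|f_r\|_{L^1}=\pi r^2/2$ and $\|f_r\|_{L^2}=r\|f_1\|_{L^2}$. For $E\in\A_1$ we define, as in \cite{RS,PS},
$$
E_\eta:=E+\sum_{p\in\Lambda}\nabla f_\eta(\cdot-p),\qquad \nu_\eta:=\sum_{p\in\Lambda}\gamma_p^\eta .
$$
The field $E_\eta$ is locally bounded, and $\dv E_\eta=2\pi(\nu_\eta-1)$ by \eqref{newton}.

\begin{lemma}\label{trunc}
Let $E\in\A_1$ and $a\in\R$ satisfy $W(E)<\pi a$. For every sufficiently small $\eta>0$,
$$
\limsup_{R\to\infty}\frac1{2\pi|B_R|}\int_{B_R}|E_\eta|^2\le a-\log\eta .
$$
\end{lemma}

\begin{proof}
\textbf{Step 1: Integration by parts.} Let $\chi\in C_c^2(\R^2)$ be nonnegative and let $0<\alpha<\eta<1/4$. The function $u_\alpha=\sum_p(f_\eta-f_\alpha)(\cdot-p)$ is nonnegative and locally Lipschitz, and $E_\alpha=E_\eta-\nabla u_\alpha$. Therefore
\begin{align*}
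\int\chi\big(|E_\alpha|^2-|E_\eta|^2\big)&=\int u_\alpha\dv\big(\chi(E_\alpha+E_\eta)\big)\\
&=2\pi\int\chi u_\alpha\,d(\nu_\alpha+\nu_\eta-2)+2\int u_\alpha\nabla\chi\cdot E_\eta+\frac12\int u_\alpha^2\Delta\chi .
\end{align*}
We drop the nonnegative term containing $\nu_\eta$. Since $u_\alpha\ge\log(\eta/\alpha)$ on each $\partial B(p,\alpha)$, we have $\int\chi u_\alpha\,d\nu_\alpha\ge\log(\eta/\alpha)\sum_p\chi(p)-o(1)$ as $\alpha\to0$. Since $E_\alpha$ stays bounded on $B(p,\alpha)$, we also have $\int\chi|E_\alpha|^2+2\pi\log\alpha\sum_p\chi(p)\to2W(E,\chi)$. Finally $u_\alpha\to u:=\sum_pf_\eta(\cdot-p)$ in $L^2_{loc}$. Hence the finite number $A:=\int\chi|E_\eta|^2$ satisfies
\begin{equation}\label{ibp}
A\le2W(E,\chi)+2\pi|\log\eta|\sum_p\chi(p)+4\pi\int\chi u-2\int u\nabla\chi\cdot E_\eta-\frac12\int u^2\Delta\chi .
\end{equation}

\noindent\textbf{Step 2: Averaging the cutoffs.} Fix $a'<a$ with $W(E)<\pi a'$, and a smooth probability density $\kappa$ supported in $(0,1)$. Below, $C$ does not depend on $\eta$ or $R$. Put $\ep=\sqrt\eta$, let $R\ge\ep^{-2}$ be large, and take
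$$
\chi=\int_0^1\chi_{R+1+\ep Rs}\,\kappa(s)\,ds .
$$
Then $\indic_{B_R}\le\chi\le\indic_{B_{(1+2\ep)R}}$, and by linearity $W(E,\chi)\le\pi a'|B_R|+C\ep R^2$. As a function of $|x|$, $\chi$ is a mollification at scale $\ep R$ of a function with values in $[0,1]$, so $|\nabla^2\chi|\le C(\ep R)^{-2}$. Since $\chi\ge0$, Taylor's formula gives $|\nabla\chi|^2\le C(\ep R)^{-2}\chi$.

At most $CR^2$ points of $\Lambda$ contribute to $u$ on $B_{2R}$. Using only the triangle inequality to bound $u$, we get
$$
\|u\|_{L^1(B_{2R})}\le C\ep^4R^2,\qquad\|u\|_{L^2(B_{2R})}\le C\ep^2R^2,\qquad\|\nabla\chi\cdot E_\eta\|_{L^2}\le\frac{C\sqrt A}{\ep R}.
$$
The last three terms of \eqref{ibp} thus add up to at most $C\ep(R^2+A)$. Moreover
\begin{align*}
\sum_p\chi(p)&\le\int\chi\,d\nu_\eta+C\ep R=\int\chi-\frac1{2\pi}\int\nabla\chi\cdot E_\eta+C\ep R\\
&\le|B_R|+C\ep R^2+C\sqrt A/\ep\le|B_R|+C\ep(R^2+A),
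\end{align*}
because $1/\ep\le\ep R$. So \eqref{ibp} becomes
$$
A\le2\pi(a'-\log\eta)|B_R|+C\sqrt\eta\,|\log\eta|\,(R^2+A).
$$
For small $\eta$ we absorb $A$ into the left-hand side and find
$$
\frac{A}{2\pi|B_R|}\le a'-\log\eta+C\sqrt\eta\,|\log\eta|^2\le a-\log\eta.\qedhere
$$
\end{proof}

\section{Splitting Formula and Periodic Energy}\label{SF}

\subsection{Admissible potentials and notation}

\begin{defi}\label{adm}
A continuous function $V:\R^2\to\R$ satisfying \eqref{growth} is \textbf{admissible} if $\mu_V$ has a density $m_V$ which is continuous at almost every point and satisfies $0\le m_V(x)\le M(1+|x|^2)^{-2}$ for some constant $M$.
\end{defi}

\begin{remark}
In \cite{BS}, $V$ is $C^3$ and satisfies \eqref{growth}, and $(1+|x|^2)^2m_V$, transported to the sphere, is a positive $C^1$ function times the indicator of a compact set with $C^1$ boundary. Such a potential is admissible in our sense.
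\end{remark}

We treat two settings together.
\begin{itemize}
\item[(P)] \emph{The plane.} Here $\Omega=\R^2$, $m=m_V$ with $V$ admissible, and $g(x)=-\log|x|$.
\item[(T)] \emph{The torus.} Here $\Omega=Q:=(0,1)^2$, $m=\indic_Q$, and $g$ is the $\Z^2$-periodic solution of $-\Delta g=2\pi(\sum_{z\in\Z^2}\delta_z-1)$, with the additive constant fixed by the first condition below.
\end{itemize}
In both cases $g$ is even and, with an absolute constant $C$,
\begin{equation}\label{kernel}
\lim_{x\to0}\big(g(x)+\log|x|\big)=0,\qquad -g(x-y)\le\log|x-y|+C\quad(x,y\in\Omega).
\end{equation}
We identify densities with measures and write $D(\rho,\rho')=\iint g(x-y)\,d\rho(x)\,d\rho'(y)$ and $D(\rho)=D(\rho,\rho)$. Every measure to which we apply $D$ is carried by $\Omega$ and dominated by a finite combination of $m$, measures $\gamma^r_p$ and compactly supported $L^2$ functions. The integrals therefore converge absolutely, and the potentials $g*\rho$ are continuous and belong to $H^1_{loc}$.

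If such a measure $\rho$ has total mass zero and $h=g*\rho$, then $-\Delta h=2\pi\rho$ in $\Omega$ and
\begin{equation}\label{dirichlet}
D(\rho)=\frac1{2\pi}\int_\Omega|\nabla h|^2 .
\end{equation}
In (T) this is an integration by parts on the torus. In (P), neutrality and the decay of $m$ give $h\to0$ at infinity, and one lets $R\to\infty$ in $\int\xi_R|\nabla h|^2=2\pi\int\xi_Rh\,d\rho+\frac12\int h^2\Delta\xi_R$, where $\xi_R=\xi(\cdot/R)$ is a smooth cutoff. Thus $\sqrt D$ is a seminorm on neutral measures. If moreover $2\pi\rho=\dv Y$ with $Y\in L^2$ compactly supported in $\Omega$, then $\int_\Omega|\nabla h|^2=-\int Y\cdot\nabla h$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{thomson}
D(\rho)\le\frac1{2\pi}\int|Y|^2 .
\end{equation}

For $X=(x_1,\dots,x_n)$ we define, in both settings,
$$
F_n(X):=\frac1n\Big(\sum_{i\ne j}g(x_i-x_j)-2n\sum_i(g*m)(x_i)+n^2D(m)\Big)+\frac12\log n .
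$$

\subsection{The meaning of $F_n$ in the two settings}

The next two lemmas are standard, see \cite{SS12,SS15}. We include their proofs.

\begin{lemma}\label{split}
In the setting \textnormal{(P)}, $w_n(X)\ge n^2I_V(\mu_V)-\frac n2\log n+nF_n(X)$, with equality if all the points lie in $\supp m$.
\end{lemma}

\begin{proof}
Since $V$ is bounded below and $I_V(\mu_V)$ and $D(m)$ are finite, $Vm$ is integrable. Let $c=D(m)+\frac12\int Vm$. The function $\zeta=g*m+V/2-c$ is continuous, and $\int\zeta m=0$. If $\rho$ is the uniform probability measure on a disc, the derivative of $I_V((1-t)\mu_V+t\rho)$ at $t=0^+$ is $2\int\zeta\,d\rho$, which must be nonnegative. Hence $\zeta\ge0$ everywhere and $\zeta=0$ on $\supp m$. Substituting $V=2(\zeta+c-g*m)$ and using $2c-D(m)=I_V(\mu_V)$, we get
$$
w_n(X)=n^2I_V(\mu_V)-\frac n2\log n+nF_n(X)+2n\sum_i\zeta(x_i).\qedhere
$$
\end{proof}

\begin{lemma}\label{torus}
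In the setting \textnormal{(T)}, $F_n(X)\ge e_*$ for every $n$ and every $X$.
\end{lemma}

\begin{proof}
We may assume that the points are distinct modulo $\Z^2$, since otherwise $F_n(X)=+\infty$. Let $H=\sum_ig(\cdot-x_i)$ and $\bar g=\int_Qg$, so that $g*m=D(m)=\bar g$. Let $T_\alpha$ be the torus $\R^2/\Z^2$ with the discs $B(x_i,\alpha)$ removed. On $T_\alpha$ we have $\Delta H=2\pi n$, and Green's formula gives
$$
\lim_{\alpha\to0}\Big(\frac12\int_{T_\alpha}|\nabla H|^2+\pi n\log(\alpha\sqrt n)\Big)=\pi\sum_{i\ne j}g(x_i-x_j)-\pi n^2\bar g+\frac{\pi n}2\log n=\pi nF_n(X).
$$
The field $E(x)=-n^{-1/2}(\nabla H)(x/\sqrt n)$ belongs to $\A_1$, and the left-hand side is its renormalized energy in a period cell, which has area $n$. The cells meeting $B_R\setminus B_{R-1}$ contribute $O(R)$ to $W(E,\chi_R)$. Therefore $\pi F_n(X)=W(E)\ge\pi e_*$.
\end{proof}

\section{From Fields to Configurations}\label{RC}

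\subsection{Independent sampling}

If $x_1,\dots,x_n$ are independent random points with laws $\sigma_1,\dots,\sigma_n$, then $g(x_i-x_j)$ has expectation $D(\sigma_i,\sigma_j)$ for $i\ne j$. Consequently
\begin{equation}\label{mean}
\mathbb E\,F_n(X)=\frac1n\Big(D\Big(\sum_i\sigma_i-nm\Big)-\sum_iD(\sigma_i)\Big)+\frac12\log n .
\end{equation}
To use this identity we need to cut a measure into unit masses with large self-energy. Let
$$
\ell(x):=1+\log(1+|x|^2).
$$

\begin{lemma}\label{cut}
Let $\sigma$ be a positive measure on $\R^2$ of integer mass $k\ge1$, giving no mass to lines, with $\int\ell\,d\sigma<\infty$. Then $\sigma$ is a sum of probability measures $\sigma_1,\dots,\sigma_k$ such that
$$
\sum_{j=1}^k\iint\log|x-y|\,d\sigma_j(x)\,d\sigma_j(y)\le-\frac k2\log k+3\int\ell\,d\sigma .
$$
\end{lemma}

\begin{proof}
Let $q=\lceil\sqrt k\rceil$. Cut the plane into at most $q$ vertical strips, each of integer mass between $1$ and $q$. Cut each strip horizontally into cells of mass one, and let the $\sigma_j$ be the restrictions of $\sigma$ to the cells.

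The map $\Phi(s,t)=(\arctan s,\arctan t)$ sends the cells to rectangles which tile a square of side $\pi$. Their widths add up to at most $\pi q$, and so do their heights. Their diameters $d_j$ thus satisfy $\sum_jd_j\le4\pi\sqrt k$, and by concavity
$$
\sum_j\log d_j\le k\log\frac{4\pi}{\sqrt k}\le-\frac k2\log k+3k.
$$
The identity $\tan a-\tan b=\sin(a-b)/(\cos a\cos b)$ shows that
$$
|x-y|\le\sqrt{1+|x|^2}\sqrt{1+|y|^2}\,|\Phi(x)-\Phi(y)| .
$$
So the $j$-th double integral is at most $\log d_j+\int(\ell-1)\,d\sigma_j$, and we sum over $j$.
\end{proof}

\subsection{The construction}

The following proposition takes the place of screening. The field is subject to no boundary or curl condition, and the circles may overlap.

\begin{prop}\label{key}
In either setting, fix a nonempty bounded open set $U\subset\Omega$ and numbers $\ep,K>0$ and $0<\delta<1/2$. There is $n_0$ such that the following holds for $n\ge n_0$.

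Let $0<\eta\le1$ and $r=\eta/\sqrt n$, and let $\nu$ be a finite sum of measures $\gamma_p^r$. Let $b$ be a measurable function vanishing outside $U$, with
$$
0\le b\le m-\ep\ \text{ in }U,\qquad\int_\Omega\ell\,(m-b)\le\delta .
$$
Let $E\in L^2(U,\R^2)$ satisfy
$$
\dv E=2\pi(\nu-nb)\ \text{ in }U,\qquad\int_U|E|^2\le Kn .
$$
Then there exists $X\in(\supp m)^n$ such that
$$
F_n(X)\le\frac1{2\pi n}\int_U|E|^2+(1-2\delta)\log\eta+C_0\sqrt\delta,
$$
where $C_0$ is an absolute constant.
\end{prop}

\begin{proof}
Choose $\varphi,\psi\in C_c^\infty(U)$ with values in $[0,1]$, such that $\int_U\ell m(1-\varphi)\le\delta/2$ and $\psi=1$ in a neighborhood of $\supp\varphi$. The symbols $O$ and $o$ refer to $n\to\infty$ and are uniform in $\eta,\nu,b,E$.

\medskip\noindent\textbf{Step 1: Cutting off the field.} The measure
$$
\rho:=\frac1{2\pi}\dv(\psi E)=\psi\nu-n\psi b+v,\qquad v:=\frac1{2\pi}\nabla\psi\cdot E,
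$$
has mass zero, and $\|v\|_{L^2}^2=O(n)$. To remove the large values of $v$, set
$$
\tau_0:=v\,\indic_{\{|v|>\ep n/2\}},\qquad\tau:=\tau_0-\frac{\indic_U}{|U|}\int\tau_0 .
$$
We have $\|\tau_0\|_{L^1}\le2\|v\|_{L^2}^2/(\ep n)=O(1)$. Hence, for large $n$,
$$
\int\tau=0,\qquad\|\tau\|_{L^1}=O(1),\qquad\|\tau\|_{L^2}=O(\sqrt n),\qquad|v-\tau|\le\tfrac34\ep n\,\indic_U .
$$
As $g\in L^2_{loc}$ and $U$ is bounded, $D(\tau)=O(\|\tau\|_{L^1}\|\tau\|_{L^2})=O(\sqrt n)$. By \eqref{thomson} and the triangle inequality for $\sqrt D$,
\begin{equation}\label{field}
D(\rho-\tau)\le\frac1{2\pi}\int_U|E|^2+o(n).
\end{equation}

\noindent\textbf{Step 2: The fluid.} Let $\nu^\circ$ be the sum of those terms of $\nu$ whose circle lies in $\{\psi=1\}$. Since $r\le n^{-1/2}$, we have $\varphi\nu\le\nu^\circ\le\psi\nu$ for large $n$. Define
$$
\sigma:=nm+\rho-\tau-\nu^\circ=(\psi\nu-\nu^\circ)+n(m-\psi b)+(v-\tau).
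$$
By the second expression, $\sigma\ge\frac14\ep n\indic_U$, and $\sigma$ gives no mass to lines. By the first, its mass $k=n-\nu^\circ(\R^2)$ is an integer. Both $\sigma$ and $\nu^\circ$ are carried by $\supp m$, which contains $U$.

Let us check that $\sigma$ is small. Integrating by parts and using $\|E\|_{L^2(U)}=O(\sqrt n)$, we find $\int\ell\,d\rho=O(\sqrt n)$ and $\int\ell\varphi\,d\nu=n\int\ell\varphi b+O(\sqrt n)$. Therefore, for large $n$,
\begin{equation}\label{small}
k\le\int\ell\,d\sigma\le n\int\ell\,(m-\varphi b)+O(\sqrt n)\le\tfrac32\delta n+O(\sqrt n)\le2\delta n .
\end{equation}

\noindent\textbf{Step 3: Sampling.} Cut $\sigma$ into $\sigma_1,\dots,\sigma_k$ by Lemma \ref{cut}, and let $\sigma_{k+1},\dots,\sigma_n$ be the terms of $\nu^\circ$. Then $\sum_i\sigma_i-nm=\rho-\tau$. By \eqref{newton} and \eqref{kernel}, $D(\sigma_i)=-\log r+o(1)$ for $i>k$. For $i\le k$ we use \eqref{kernel}, Lemma \ref{cut} and \eqref{small}. With an absolute constant $C$, this gives
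\begin{align*}
\frac n2\log n-\sum_{i=1}^nD(\sigma_i)&\le\frac n2\log n+(n-k)\log r-\frac k2\log k+C\delta n+o(n)\\
&=(n-k)\log\eta+k\log\sqrt{n/k}+C\delta n+o(n)\\
&\le(1-2\delta)n\log\eta+n\sqrt{2\delta}+C\delta n+o(n),
\end{align*}
where we used $\log\eta\le0$ and $k\log\sqrt{n/k}\le\sqrt{kn}$. Inserting this and \eqref{field} into \eqref{mean}, we obtain the required bound for $\mathbb E\,F_n(X)$ when $n$ is large. Some realization $X\in(\supp m)^n$ therefore satisfies it.
\end{proof}

\section{Asymptotic Expansion of the Minimal Energy}\label{AE}

In this section $m=m_V$, and $F_n$ refers to the setting (P) unless stated otherwise. By Lemma \ref{split}, Theorem \ref{main} follows from the next statement.

\begin{thm}\label{bounds}
Let $V$ be admissible and $\alpha_V:=e_*-\frac12\int m\log m$.

\noindent\textnormal{\textbf{A. Upper bound.}} $\displaystyle\limsup_{n\to\infty}\ \inf_{(\supp m)^n}F_n\le\alpha_V$.

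\noindent\textnormal{\textbf{B. Lower bound.}} $\displaystyle\liminf_{n\to\infty}F_n(X_n)\ge\alpha_V$ for every sequence $X_n\in(\R^2)^n$.
\end{thm}

\subsection{Approximation of the density}

Let $\delta>0$. There are a finite family $\mathcal S$ of open discs with disjoint closures, and constants $c_S\in(0,M]$, such that
\begin{equation}\label{flat}
c_S\le m\le(1+\delta)c_S\ \text{ on each }S\in\mathcal S,\qquad\int_{\R^2\setminus\bigcup S}\ell m\le\delta .
\end{equation}
Indeed, the first condition can be met on every small disc centered at a point where $m$ is positive and continuous. Since $\ell m$ is integrable, Vitali's covering theorem gives the second. The same holds with squares parallel to the axes in place of discs.

In both cases $m_\delta:=\sum_Sc_S\indic_S$ satisfies $0\le m_\delta\le m$ and $\int(m-m_\delta)\le2\delta$. Since $|m_\delta\log m_\delta|\le Cm^{3/4}\in L^1(\R^2)$, dominated convergence yields
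\begin{equation}\label{step}
\int m_\delta\to1,\qquad\int m_\delta\log m_\delta\to\int m\log m\qquad\text{as }\delta\to0 .
\end{equation}
The family $\mathcal S$ always stays fixed while $n\to\infty$.

\subsection{Proof of the upper bound}

Let $a>e_*$ and choose $E\in\A_1$ with $W(E)<\pi a$. Fix $\eta\in(0,1]$ so small that Lemma \ref{trunc} applies to every radius in $(0,\eta\sqrt M]$. For small $\delta$, take discs as in \eqref{flat} and let $U$ be their union. Put $b=(1-\delta)m_\delta$, and let $b_S$ be its value on $S$. Then
$$
m-b\ge\delta\min_Sc_S\ \text{ in }U,\qquad\int\ell\,(m-b)\le\delta':=\delta\Big(1+2\int\ell m\Big).
$$
On the disc $S=B(z,s)$ we define
$$
E^{(n)}(x):=\lambda\,E_{\eta\sqrt{b_S}}\big(\lambda(x-z)\big),\qquad\lambda=\sqrt{nb_S}.
$$
For large $n$, no circle of radius $r=\eta/\sqrt n$ meets two of the discs. Hence $\dv E^{(n)}=2\pi(\nu-nb)$ in $U$, where $\nu$ is a finite sum of measures $\gamma_p^r$. A change of variables gives
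$$
\frac1{2\pi n}\int_S|E^{(n)}|^2=\frac{b_S|S|}{2\pi|B_{\lambda s}|}\int_{B_{\lambda s}}|E_{\eta\sqrt{b_S}}|^2 .
$$
By Lemma \ref{trunc}, the upper limit of this quantity is at most $b_S|S|(a-\log\eta-\frac12\log b_S)$. Proposition \ref{key}, in the setting (P), now shows that
$$
\limsup_{n\to\infty}\inf_{(\supp m)^n}F_n\le\int_Ub\Big(a-\log\eta-\frac12\log b\Big)+(1-2\delta')\log\eta+C_0\sqrt{\delta'} .
$$
By \eqref{step}, the right-hand side tends to $a-\frac12\int m\log m$ as $\delta\to0$. Letting $a$ decrease to $e_*$ proves Part A.\qed

\subsection{Proof of the lower bound}

We may assume that the lower limit is not $+\infty$. We pass to a subsequence realizing it, along which $F_n(X_n)$ is bounded above.

\medskip\noindent\textbf{Step 1: Smearing.} Fix $\eta>0$ with $2M\eta^2<1$. Write $X_n=(x_1,\dots,x_n)$ and set
$$
r=\eta/\sqrt n,\qquad\nu=\sum_i\gamma_{x_i}^r,\qquad E^{(n)}=-\nabla g*(\nu-nm),
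$$
so that $\dv E^{(n)}=2\pi(\nu-nm)$. By \eqref{newton},
$$
D(\gamma_p^r)=-\log r,\qquad D(\gamma_p^r,\gamma_q^r)\le g(p-q),\qquad D(\gamma_p^r,m)\ge(g*m)(p)-\frac\pi2Mr^2 .
$$
Expanding $D(\nu-nm)$ and using \eqref{dirichlet}, we obtain Onsager's inequality
\begin{equation}\label{onsager}
F_n(X_n)\ge\frac1{2\pi n}\int_{\R^2}|E^{(n)}|^2+\log\eta-\pi M\eta^2 .
\end{equation}
In particular $\int|E^{(n)}|^2=O(n)$.

\medskip\noindent\textbf{Step 2: Moving a square to the torus.} For $\delta<1/10$, take squares as in \eqref{flat}. Let $S=z+sQ$ be one of them, and put
$$
\beta_S=(1+2\delta)c_S,\qquad N=\lceil\beta_Ss^2n\rceil .
$$
For $y\in Q$ define
$$
\tilde E(y)=sE^{(n)}(z+sy),\qquad b(y)=\frac{ns^2}N\,m(z+sy).
$$
Then $\int_Q|\tilde E|^2=\int_S|E^{(n)}|^2=O(N)$ and $\dv\tilde E=2\pi(\tilde\nu-Nb)$ in $Q$. Here $\tilde\nu$ is a finite sum of uniform probability measures on circles of radius $r/s=\tilde\eta/\sqrt N$, where $\tilde\eta\to\eta\sqrt{\beta_S}<1$. For large $n$ we have $1-2\delta\le b\le1-\delta/2$ on $Q$, and so $\int_Q\ell(1-b)\le5\delta$.

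We apply Proposition \ref{key} in the setting (T), with $U=Q$ and $N$ points. The resulting configuration has energy at least $e_*$ by Lemma \ref{torus}, so
$$
e_*\le\frac1{2\pi N}\int_S|E^{(n)}|^2+(1-10\delta)\log\tilde\eta+C_0\sqrt{5\delta}.
$$

\noindent\textbf{Step 3: Conclusion.} Multiplying by $N/n$, which tends to $\beta_S|S|$, and summing over the finitely many squares, we get
$$
\liminf_{n\to\infty}\frac1{2\pi n}\int_{\R^2}|E^{(n)}|^2\ge\sum_{S\in\mathcal S}\beta_S|S|\Big(e_*-(1-10\delta)\log\big(\eta\sqrt{\beta_S}\big)-C_0\sqrt{5\delta}\Big).
$$
By \eqref{step}, the right-hand side tends to $\alpha_V-\log\eta$ as $\delta\to0$. Then \eqref{onsager} gives $\liminf F_n(X_n)\ge\alpha_V-\pi M\eta^2$, and we let $\eta\to0$. This proves Part B, and with it Theorem \ref{main}.\qed

\begin{remark}
The proof of Part A works without change in the setting \textnormal{(T)}. With Lemma \ref{torus}, it shows that the minimal periodic energy tends to $e_*$. The approximation of $\min W$ by periodic fields, obtained in \cite{SS12} by screening, is thus a by-product of the argument.
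\end{remark}

\section{Application: the Logarithmic Energy on the Sphere}\label{LS}

We now prove Theorem \ref{sphere}.

\subsection{Existence of the term of order $n$}

Let $P$ be the north pole and let $T:\R^2\to\Sp^2\setminus\{P\}$ be the inverse stereographic projection from the equatorial plane. It satisfies
$$
\|T(x)-T(y)\|=\frac{2|x-y|}{\sqrt{1+|x|^2}\sqrt{1+|y|^2}},\qquad\|T(x)-P\|=\frac2{\sqrt{1+|x|^2}} .
$$
Take $V(x)=\log(1+|x|^2)$. As in \cite{BS}, these identities show that the $n$ points $T(x_1),\dots,T(x_{n-1}),P$ have logarithmic energy $w_{n-1}(x_1,\dots,x_{n-1})-n(n-1)\log2$. Every configuration of $n$ distinct points takes this form after a rotation, so
\begin{equation}\label{pole}
\mathcal E_{\log}(n)=\inf w_{n-1}-n(n-1)\log2 .
\end{equation}

Likewise, $I_V(\mu)-\log 2$ is the logarithmic energy of the image of $\mu$ under $T$. That energy is minimized by the normalized area measure, with value $\frac12-\log2$. Hence $I_V(\mu_V)=\frac12$ and $m_V=\pi^{-1}(1+|x|^2)^{-2}$, and $V$ is admissible. With $t=1+|x|^2$,
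$$
-\frac12\int m_V\log m_V=\frac12\log\pi+\int_1^\infty\frac{\log t}{t^2}\,dt=\frac12\log\pi+1 .
$$
Theorem \ref{main} and \eqref{pole} give
\begin{align*}
\mathcal E_{\log}(n)&=\frac{(n-1)^2}2-\frac n2\log n+\Big(e_*+\frac12\log\pi+1\Big)n-n(n-1)\log2+o(n)\\
&=\Big(\frac12-\log2\Big)n^2-\frac n2\log n+\Big(e_*+\frac12\log\pi+\log2\Big)n+o(n).
\end{align*}

\subsection{Comparison with the triangular lattice}

This last computation is the one in \cite{BS}, and it uses two classical formulas. Let $\Lambda$ be a lattice of density one similar to $\Z\oplus\omega\Z$, with $\operatorname{Im}\omega>0$. Let $E_\Lambda=-\nabla H\in\A_1$, where $H$ is a $\Lambda$-periodic solution of $-\Delta H=2\pi(\sum_{p\in\Lambda}\delta_p-1)$. Kronecker's first limit formula gives
$$
W(E_\Lambda)=-\pi\log\Big(2\pi\sqrt{\operatorname{Im}\omega}\;|\eta_D(\omega)|^2\Big),
$$
where $\eta_D$ is Dedekind's eta function; this is \cite[Lemma 3.3]{SS12}, rescaled to density one. For the triangular lattice $\Lambda_1$ we have $\omega=e^{i\pi/3}$, and the Chowla--Selberg formula \cite{CS} gives $|\eta_D(\omega)|^2=3^{1/4}\Gamma(1/3)^3/(4\pi^2)$. Therefore
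$$
\frac1\pi W(E_{\Lambda_1})+\frac12\log\pi+\log2=\log\frac{4\sqrt2\,\pi^{3/2}}{\sqrt3\,\Gamma(1/3)^3}=C_{BHS},
$$
that is,
$$
C_{BHS}-C_{\log}=\frac1\pi\Big(W(E_{\Lambda_1})-\min_{\A_1}W\Big).
$$
The right-hand side is nonnegative, and it vanishes exactly when the triangular lattice minimizes $W$. This completes the proof of Theorem \ref{sphere}.\qed

\end{document}
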